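\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sP}{\mathsf P}
\newcommand{\sZ}{\mathsf Z}

\begin{document}

\title{Correlations of the Riemann zeros without the ratios conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conrey and Snaith deduced from the ratios conjecture a formula, with all lower order terms, for the triple correlation of the Riemann zeros. We prove this formula and its $n$-point analogue unconditionally, with error $O(\log^nT)$, for suitably decaying test functions holomorphic in a strip of half-width greater than $1$. The estimate is uniform in the test function, and saves a power of $T$ throughout the range of Hejhal and Rudnick--Sarnak. With smooth weights we obtain a square-root error term in that range. Using the Riemann Hypothesis we also exhibit a secondary term of exactly square-root size, which shows that the exponent $1/2$ in the ratios conjecture cannot be lowered.
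\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of correlations between the zeros $\frac12+i\gamma$ of the zeta function began with Montgomery's 1973 theorem on pairs \cite{M}. Hejhal \cite{H} treated triples in 1994, and Rudnick and Sarnak \cite{RS} treated $n$-tuples in 1996. On the Riemann Hypothesis (RH) they showed that
\[
\sideset{}{^*}\sum_{0<\gamma_1,\dots,\gamma_n\le T}f\Big(\frac{\log T}{2\pi}(\gamma_1,\dots,\gamma_n)\Big)\sim\frac{T\log T}{2\pi}\int_{u_1=0}f(u)\det_{n\times n}\Big(\frac{\sin\pi(u_j-u_l)}{\pi(u_j-u_l)}\Big)du .
\]
Here the star denotes distinct indices, and $f$ is translation invariant with smooth Fourier transform supported in $\sum|\xi_j|<2$.

The primes appear only in the lower order terms. These were predicted by Bogomolny and Keating \cite{BK1,BK2}. Conrey and Snaith derived them from RH and the ratios conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ}, first for $n=3$ \cite[Theorem 2.1]{CS1} and then for all $n$ \cite{CS2}. That conjecture remains open. Its leading term is known for two zeta functions over two in a restricted range \cite{YeT}, and its uniform version implies the twin prime conjecture \cite{Lee,GWX}.

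Less has been proved without it. The closest result to ours is due to Rodgers \cite{R}, who obtained the formula for $n=2$ on RH. His test functions have frequencies up to $\theta<1$ on the scale above, and his error is $O(T^{(1+\theta)/2+\epsilon})$. Ford and Zaharescu \cite{FZ} studied unscaled differences of pairs. For general $n$ and smooth weights, Y.~Ye \cite{YeY} has given expansions to any fixed order in $1/\log T$, and Fazzari and Gerspach \cite{FG} have found the leading term of twisted correlations.

We remove the ratios conjecture for every $n$. In particular, if $f(x,y)$ is holomorphic and $O((1+|x|+|y|)^{-3-\epsilon})$ for $|\Im x|,|\Im y|<2$, then the formula of \cite[Theorem 2.1]{CS1} holds with no hypothesis and with error $O(\log^3T)$. The strip is the one used in \cite{CS1}. The decay exponent there is $2$, but we show that the formula fails for every exponent below $3$. We then consider narrower strips and the true size of the error. We do not prove the GUE conjecture: we obtain nothing for scaled test functions outside the Rudnick--Sarnak range.

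Our method is the contour integration of \cite{CS1}, with the contours placed where the Dirichlet series of $\zeta'/\zeta$ converges absolutely. Only diagonal terms then matter, as in \cite{M,RS}. That the oscillating terms of the conjectured formula are small in this range was shown in \cite{R} for pairs and in \cite{CS3} for random matrices. Complex $\gamma$ are allowed as in \cite{RS,BGST}. A formally verified proof of RH has recently been given \cite{A,Ba}. We mark with (RH) the statements that use it.

\section{The Riemann zeros}

\subsection{Results}

Write $g=\zeta'/\zeta$, $\tau=t/2\pi$ and $\ell=\log\tau$. For finite lists $A,B$ of complex shifts let $Z(A,B)=\prod_{\alpha\in A,\beta\in B}\zeta(1+\alpha+\beta)$, with Euler factors $Z_p(A,B)$. Put $x_\alpha=p^{-1/2-\alpha}$ and
\begin{gather*}
Y(A,B;A',B')=\frac{Z(A,B)Z(A',B')}{Z(A,B')Z(A',B)}\prod_p\mathcal A_p,\\
\mathcal A_p=\frac{Z_p(A,B')Z_p(A',B)}{Z_p(A,B)Z_p(A',B')}\oint_{|y|=1}
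\frac{\prod_{A'}(1-x_{\alpha'}y)\prod_{B'}(1-x_{\beta'}/y)}{\prod_A(1-x_\alpha y)\prod_B(1-x_\beta/y)}\,\frac{dy}{2\pi iy}.
\end{gather*}
For $|A'|=|A|$ and $|B'|=|B|$ let
\begin{equation}\label{R}
\cR_t=\sum_{\substack{S\subset A,\ U\subset B\\|S|=|U|}}\tau^{-\Sigma S-\Sigma U}\,Y(A-S+U^-,\,B-U+S^-;A',B'),
\end{equation}
where $\Sigma S$ is the sum of the members of $S$ and $S^-$ is the list of their negatives. The ratios conjecture is the assertion that
\begin{equation}\label{ratios}
\int_0^T\frac{\prod_A\zeta(\frac12+it+\alpha)\prod_B\zeta(\frac12-it+\beta)}{\prod_{A'}\zeta(\frac12+it+\alpha')\prod_{B'}\zeta(\frac12-it+\beta')}\,dt=\int_0^T\cR_t\,dt+O(T^{1/2+\epsilon}).
\end{equation}
The correlation function of Conrey and Snaith is $R_n$, where
\begin{gather*}
J_t(A;B)=\prod_{A}\partial_\alpha\prod_B\partial_\beta\ \cR_t\Big|_{A'=A,\,B'=B},\\
R_n(t;v)=\sum_{K+L+M=\{1,\dots,n\}}\ell^{|M|}J_t(iv_K;-iv_L).
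\end{gather*}
The sum is over decompositions into three disjoint sets, and $v_K=(v_j)_{j\in K}$. We shall see that $R_n$ has no singularities for real $v$.

A \emph{test function} is a function $F(z_1,\dots,z_n)$ of the differences $z_j-z_l$. Let $d(u)=\max_{j,l}|u_j-u_l|$ and fix $\kappa>\max\{n,\frac54n-1\}$. For $n=3$ this means $\kappa>3$. If $F$ is holomorphic for $d(\Im z)<a$, put
\[
\|F\|_a=\sup_{d(\Im z)<a}|F(z)|\,(1+d(\Re z))^\kappa .
\]
Let $\|F\|_0$ be the same supremum over real $z$. List the nontrivial zeros $\frac12+i\gamma$ with multiplicity, and define
\begin{gather*}
\cI_t(F)=\frac1{(2\pi)^n}\int_{\R^{n-1}}F(v)R_n(t;v)\,dv_2\cdots dv_n\qquad(v_1=0),\\
\cE(F,T)=\sideset{}{^*}\sum_{0<\Re\gamma_1,\dots,\Re\gamma_n\le T}F(\gamma_1,\dots,\gamma_n)-\int_{2\pi}^T\cI_t(F)\,dt .
\end{gather*}

\begin{theorem}\label{main}
Let $n\ge2$, $a>1$ and $T\ge2\pi$. Then, unconditionally,
\[
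\cE(F,T)\ll_{n,\kappa}\|F\|_a\Big(\log T+\frac1{a-1}\Big)^n .
\]
\end{theorem}

For $n=3$ and $F=f(z_1-z_2,z_1-z_3)$ the main term is that of \cite[Theorem 2.1]{CS1}, where $J_t$ is written out. There $t$ starts at $0$ and the differences lie in $[-T,T]$. By \eqref{Rbound} below, these changes cost $O(\|F\|_0)$.

The uniformity in $F$ lets us pass to the scale of the mean spacing. Let $0<\theta<1$. Let $\phi$ be a smooth function on the hyperplane $\sum\xi_j=0$, supported in $\sum|\xi_j|\le2\theta$, and put
\begin{equation}\label{scaled}
F(z)=\int\phi(\xi)\,T^{i\xi\cdot z}\,d\xi .
\end{equation}
On the support, $|\xi\cdot\Im z|\le\theta\,d(\Im z)$. Integration by parts therefore gives $\|F\|_a\ll T^{a\theta}$ for bounded $a$. We take $a=1+1/\log T$.

\begin{corollary}\label{cor}
For $F$ as in \eqref{scaled}, $\cE(F,T)\ll T^\theta\log^nT$ unconditionally.
\end{corollary}

Much less smoothness suffices to obtain all the terms down to order $T$.

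\begin{theorem}[RH]\label{narrow}
For fixed $0<a\le1$ we have $\cE(F,T)\ll\|F\|_a\,T^{1-a}\log^CT$, where $C=C(n)$. If $F$ is merely a Schwartz function of the real differences, then $\cE(F,T)\ll_{F,N}T/\log^NT$ for every $N$.
\end{theorem}

We turn to smooth weights. Fix $0<\theta<1$ and an integer $m\ge1$ with $(2m+2)\theta<2m-1$, and put $X=T^\theta$. Let $w$ be entire and rapidly decreasing in horizontal strips, with $w(u)=w(0)+O(|u|^{2m})$ near $0$. Summing over zeros of both signs, put
\[
\cE_w(F,T)=\sideset{}{^*}\sum w(\gamma_1/T)F(\gamma_1,\dots,\gamma_n)-\int_{|t|\ge2\pi}w(t/T)\,\cI_{|t|}(F)\,dt .
\]

\begin{theorem}\label{smooth}
{\rm(i)} Let $w(0)=0$ and let $F$ be as in \eqref{scaled}. Then, unconditionally, $\cE_w(F,T)\ll X^{1/2+\epsilon}$. For $n\le3$ the bound is $O(T^\epsilon)$.

{\rm(ii) (RH)} Let $w(0)=1$ and $F(z)=\Phi(z)X^{i\xi\cdot z}$. Here $\Phi$ is a fixed entire test function with $\|\Phi\|_a<\infty$ for all $a$ and $\kappa$. The vector $\xi\in\R^n$ is fixed, $\sum\xi_j=0$, $\sum|\xi_j|=2$, and no nonempty proper subsum of the $\xi_j$ vanishes. Then $\cE_w(F,T)\ll X^{1/2+\epsilon}$.

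{\rm(iii) (RH)} For each $n\ge2$ there are $\Phi$ and $\xi$ as in {\rm(ii)}, and $c>0$, such that $|\cE_w(F,T)|\sim cX^{1/2}$.
\end{theorem}

Part (ii) tests the oscillating terms of $R_n$, those with $S\ne\emptyset$. They arise in the proof with size $X$, and have to be matched exactly. Part (iii) has the following consequences.

\begin{theorem}[RH]\label{omega}
{\rm(i)} Let $n\ge2$, $a,b>0$ and $a+b<\frac12$. There is a fixed $F$ with $\|F\|_a<\infty$ and $\cE(F,T)\ne O(T^b)$.

{\rm(ii)} Let $|A|,|B|\ge1$, $0<b<\frac12$ and $\eta>0$, and let $\sigma>0$ be sufficiently small. Then \eqref{ratios} does not hold with error $O(T^b)$ uniformly for shifts with real parts in $[\sigma/2,2\sigma]$ and imaginary parts in $[-T^\eta,T^\eta]$.
\end{theorem}

A gap remains between the exponents $\frac12-a$ and $1-a$. Suppose that $1-a$ could be lowered to $1-a-\eta$ for some $a<1$ and all $F$. By the uniform boundedness principle, \eqref{scaled} would then be admissible for all $\theta<1+\eta/a$, which is beyond the known range even for pairs.

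\subsection{Main terms for moments of the logarithmic derivative}

The function $J_t(A;B)$ is the conjectured mean of
\[
G(t;A,B)=\prod_Ag(\tfrac12+it+\alpha)\prod_Bg(\tfrac12-it+\beta).
\]
Let $J^{(k)}_t$ be the part coming from $|S|=|U|=k$. It is unchanged by $(A,B)\mapsto(B,A)$, and by adding a constant to every $\alpha$ while subtracting it from every $\beta$. Write $\prod_Ag(s+\alpha)=\sum\lambda_A(q)q^{-s}$. For shifts with positive real parts, $Y$ is the product over $p$ of the contour integrals in $\mathcal A_p$. Differentiating gives
\begin{equation}\label{diag}
J^{(0)}(A;B)=\sum_{q\ge1}\frac{\lambda_A(q)\lambda_B(q)}q,\qquad|\lambda_A(q)|\le\frac{\Lambda^{*|A|}(q)}{q^{\min\Re\alpha}} .
\end{equation}
Here $\Lambda^{*j}(q)\le\log^jq$ is the $j$-fold convolution of $\Lambda$.

Call a list \emph{$r$-separated} if its members are at distance at least $r$ from each other. We use two elementary principles.

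(P1) A symmetric function whose only singularities are at most simple poles where two variables coincide is holomorphic. Indeed its product with the Vandermonde determinant is holomorphic and antisymmetric.

(P2) If $H$ is holomorphic on the closed polydisc of radius $r$ about $v\in\mathbb C^n$, then $|H(v)|$ is at most the maximum of $|H|$ over the $r/n^3$-separated points of the polydisc. To see this, consider $H(v+\frac sn(1,2,\dots,n))$. Apply the maximum principle on a circle $|s|=r'\le r$ at distance at least $r/n^2$ from the $\binom n2$ values of $s$ where two coordinates coincide.

We also use the classical fact \cite{Ti} that $1/\zeta(s)$, $\zeta(s)-\frac1{s-1}$ and $g(s)+\frac1{s-1}$ are $O(\log V)$ for $\Im s\ll V$ and $\Re s\ge1-c/\log V$. Throughout, $V\ge3$ and $|A|+|B|\le n$. The constant $c_0>0$ is small, and $C$ is a large constant which may change from line to line.

\begin{lemma}\label{swap}
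Let $k\ge1$, $0<\sigma\le1/2k$ and $t\ge2\pi$. Then $J_t^{(k)}$ is holomorphic near the set where all shifts have real part $\sigma$. On that set, for imaginary parts in $[-V,V]$,
\[
J^{(k)}_t(A;B)\ll\sigma^{-C}\,t^{-2k\sigma}\,V^{k/2+\epsilon}(\log t)^{|A|+|B|-2k}.
\]
For $k=1$ this holds for all bounded $\sigma>0$, with a larger power of $V$. Moreover $J_t^{(1)}=\sum_{\alpha,\beta}\tau^{-\alpha-\beta}H_{\alpha\beta}$, where $H_{\alpha\beta}$ is independent of $t$, and when $\alpha+\beta=1$
\begin{equation}\label{atone}
H_{\alpha\beta}=-\frac12\prod_{\tilde\alpha\in A-\{\alpha\}}g(1+\tilde\alpha-\alpha)\prod_{\tilde\beta\in B-\{\beta\}}g(1+\tilde\beta-\beta).
\end{equation}
\end{lemma}

\begin{proof}
Put $r=c_0\min\{\sigma,1/(\ell+\log V)\}$. Let all shifts, primed or not, have real part $\sigma+O(r)$ and imaginary part $O(V)$.

We begin with the Euler product. Each monomial in the power series of $\mathcal A_p$ has the same degree $j$ in the variables attached to $y$ as in those attached to $1/y$. The terms with $j=1$ cancel. The $2k$ variables coming from $S^-$ and $U^-$ have modulus $p^{-1/2+\sigma+O(r)}$, and we call them large. The others have modulus $p^{-1/2-\sigma+O(r)}$.

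If $k\ge3$, then $\mathcal A_p=1+O(p^{-4/3+O(r)})$.

If $k=2$, the monomials containing only large variables sum to $1-p^{-2+\Sigma S+\Sigma U}$, by Ramanujan's identity
\[
\prod_{j,l=1}^2(1-x_j\tilde x_l)\oint\prod_{j=1}^2\frac1{(1-x_jy)(1-\tilde x_j/y)}\frac{dy}{2\pi iy}=1-x_1x_2\tilde x_1\tilde x_2 .
\]
The rest are $O(p^{-3/2+O(r)})$. So $\prod\mathcal A_p$ is $1/\zeta(2-\Sigma S-\Sigma U)$ times a bounded holomorphic function.

If $S=\{\alpha\}$ and $U=\{\beta\}$, put $x=x_{-\beta}$ and $\tilde x=x_{-\alpha}$. Write the integrand in $\mathcal A_p$ as $E(y)\tilde E(1/y)/((1-xy)(1-\tilde x/y))$, where $E$ and $\tilde E$ have Taylor coefficients $E_\mu$ and $\tilde E_\nu$. The integral, multiplied by the factor $1-x\tilde x$ of $\mathcal A_p$, equals
\begin{equation}\label{local}
\sum_{\mu\ge\nu}E_\mu\tilde E_\nu\tilde x^{\mu-\nu}+\sum_{\mu<\nu}E_\mu\tilde E_\nu x^{\nu-\mu}.
\end{equation}
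Here, and in the remaining factors of $\mathcal A_p$, each large variable is matched by a small one. Hence $\mathcal A_p=1+O(p^{-2+O(r)})$ whatever the size of $\sigma$.

In every case $\prod\mathcal A_p$ is holomorphic and $O(\log V)$. The terms of \eqref{R} then have only simple poles, where two members of $A$ or two members of $B$ coincide. Their sum over $|S|=k$ is symmetric in $A$ and in $B$, so it is holomorphic by (P1).

For the bound we may assume, by (P2), that $A+B^-$ is $r/n^3$-separated. The factors $1/\zeta(1+\alpha'-\alpha)$ for $\alpha\in S$, and their analogues for $U$, vanish at $A'=A$, $B'=B$. They therefore absorb the $2k$ derivatives in $S$ and $U$, each giving $-1$. We estimate the other derivatives by Cauchy's formula on circles of radius $r/4n^3$, at a cost $O(r^{2k-|A|-|B|})$. Apart from the Euler product, the remaining factors are:
\begin{itemize}
\item the power of $\tau$, which is $O(t^{-2k\sigma})$;
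\item $k^2$ factors $\zeta(1-\alpha-\beta)$, each $O(\sigma^{-1}V^{\sigma+\epsilon})$ by convexity if $\sigma\le\frac12$, and of polynomial growth otherwise;
\item values of $\zeta^{\pm1}$ in $\Re s\ge1+\sigma$, each $O(1/\sigma)$;
\item values of $1/\zeta$ in $\Re s=1+O(r)$, each $O(\log V)$;
\item quotients $\zeta(1+\tilde\alpha-\alpha)/\zeta(1+\tilde\alpha'-\alpha)$ with $\alpha\in S$, $\tilde\alpha\notin S$, and their analogues for $B$. These are $O(1)$, since $g\ll1/r$ on the segment joining the two arguments.
\end{itemize}
This proves the bound.

Finally, if $k=1$ and $\alpha+\beta=1$, then $x\tilde x=1$ and \eqref{local} equals $E(\tilde x)\tilde E(x)$. This cancels all the other factors of $\mathcal A_p$ that contain $x$ or $\tilde x$. What is left of $\prod\mathcal A_p$ cancels the corresponding zeta factors of $Y$, leaving
\[
\zeta(0)\,\frac{Z(A-\{\alpha\},\{-\alpha\})}{Z(A',\{-\alpha\})}\,\frac{Z(B-\{\beta\},\{-\beta\})}{Z(B',\{-\beta\})}.
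\]
Removing the two vanishing factors and taking the other derivatives gives \eqref{atone}.
\end{proof}

The residue identity in the next lemma is due to Conrey and Snaith \cite{CS2}. We include a short proof.

\begin{lemma}\label{axis}
Let $t>0$ and $r=c_0/(|\ell|+\log V)$. Let the shifts have real parts in $[-r,r]$ and imaginary parts in $[-2V,2V]$. Then $J_t(A;B)\prod_{A,B}(\alpha+\beta)$ is holomorphic. For fixed $c>0$ we have $J_t\ll r^{-C}$ wherever $A+B^-$ is $cr$-separated. If $A=A_0+\{\alpha\}$ and $B=B_0+\{\beta\}$, then
\begin{equation}\label{res}
\operatorname*{Res}_{\alpha=-\beta}J_t(A;B)=\ell J_t(A_0;B_0)+J_t(A_0;B)+J_t(A_0+\{-\beta\};B_0).
\end{equation}
\end{lemma}

\begin{proof}
The function $\tau^{(\Sigma A+\Sigma B)/2}\cR_t$ is a sum over all splittings of $A+B^-$ into lists of sizes $|A|$ and $|B|$. So it is symmetric in $A+B^-$. By (P1), the only poles of $\cR_t$ are the simple poles of $Z(A',B')$. This proves the first claim. The bound follows from Cauchy's formula, since each zeta factor is $O(1/r)$.

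Keep the other shifts generic, and put $N(\alpha,\beta)=(\alpha'+\beta')\cR_t$. If a shift equals its primed partner, the pair drops out of $\cR_t$. Let $\cR_1(\alpha,\alpha')$ denote $\cR_t$ with $\beta,\beta'$ deleted, and let $\cR_2(\beta,\beta')$ denote $\cR_t$ with $\alpha,\alpha'$ deleted. Using the symmetry in the second line, we have
\begin{align*}
N(\alpha',\beta)&=(\alpha'+\beta')\cR_2(\beta,\beta'),\\
N(-\beta',\beta)&=\tau^{\beta'-\beta}N(-\beta,\beta')=(\alpha'+\beta')\tau^{\beta'-\beta}\cR_1(-\beta,\alpha').
\end{align*}
Subtract, divide by $\alpha'+\beta'$ and let $\alpha'\to-\beta'$. This gives
\[
\partial_\alpha N\big|_{\alpha=\alpha'=-\beta'}=\cR_2(\beta,\beta')-\tau^{\beta'-\beta}\cR_1(-\beta,-\beta').
\]
Differentiating in $\beta$ at $\beta=\beta'$, and then in the other shifts, gives \eqref{res}.
\end{proof}

\subsection{The correlation sum as a contour integral}

Let $\int_{(K,\sigma)}dv$ denote integration over $v=u+iy$, where $u_1=0$, $(u_2,\dots,u_n)\in\R^{n-1}$, $y_j=-\sigma$ for $j\in K$, and $y_j=\sigma$ otherwise. Put
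\[
\cM^{(k)}_t(F)=\frac1{(2\pi)^n}\sum_{K+L+M}\ell^{|M|}\int_{(K,\sigma)}F(v)J_t^{(k)}(iv_K;-iv_L)\,dv,\qquad\cM_t=\sum_k\cM_t^{(k)}.
\]
Here $0<\sigma<a/2$, and $\sigma\le1/2k$ if $k\ge2$. The integrals converge by Lemma \ref{swap}, since $k/2\le n/4$. They do not depend on $\sigma$. Indeed, up to translation, a change of $\sigma$ moves the variables in $K$ by a common amount, and Cauchy's theorem in one variable applies.

\begin{proposition}\label{all}
Let $1<a\le2$ and $\cL=\log T+1/(a-1)$. With repeated indices allowed,
\[
\sum_{0<\Re\gamma_1,\dots,\Re\gamma_n\le T}F(\gamma_1,\dots,\gamma_n)=\int_{2\pi}^T\cM_t(F)\,dt+O(\|F\|_a\cL^n).
\]
\end{proposition}

\begin{proof}
Suppose that $\|F\|_a=1$. For $k\ge1$ take $\sigma=1/2k$. Lemma \ref{swap} gives $\cM^{(k)}_t(F)\ll t^{-1}(\log t)^{n-2k}$, which contributes $O(\cL^{n-1})$. So we need only compare the sum with $\int\cM^{(0)}_t(F)\,dt$.

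There are $O(\log T)$ zeros in each unit interval, and $\cM_t^{(0)}(F)\ll\log^nt$ by \eqref{diag}. We may therefore increase $T$ by up to $1$. In $-1\le\Re s\le2$, $T\le\Im s\le T+1$, the function $g(s)$ is $O(\log T)$ plus a sum of $O(\log T)$ terms $1/(s-\rho)$. These are locally integrable in the plane. Hence we may assume that $\int_{-1}^2|g(x+iT)|\,dx\ll\log T$.

Put $\eta=(a-1)/4$ and $c=\frac12+\eta$, so that $2c<a$. By the residue theorem the sum equals
\[
\frac1{(2\pi)^n}\oint\cdots\oint F(z)\prod_jg(\tfrac12+iz_j)\,dz_j ,
\]
each contour being the boundary of $2\pi\le\Re z\le T$, $|\Im z|\le c$. On the upper side we use the functional equation $\zeta(s)=\chi(s)\zeta(1-s)$ in the form
\begin{gather*}
-g(\tfrac12+iz)=g(\tfrac12-iz)+\Omega(z),\\
\Omega(z)=-\frac{\chi'}\chi(\tfrac12+iz)=\log\frac{\Re z}{2\pi}+O\Big(\frac1{\Re z}\Big).
\end{gather*}
The measure $|g(\frac12+iz)\,dz|$ gives mass $O(\cL)$ to the part of the contour over any unit interval. Since $\kappa>n-1$, the terms with some variable on a short side contribute $O(\cL^n)$. On the long sides write $z_j=t+v_j$ with $t=\Re z_1$. We obtain
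\[
\frac1{(2\pi)^n}\sum_{K+L+M}\int_{(K,c)}F(v)\int_{I(u)}G(t;iv_K,-iv_L)\prod_{j\in M}\Omega(t+v_j)\,dt\,dv,
\]
where $I(u)$ is the set of $t$ for which every $t+u_j$ lies in $[2\pi,T]$.

We have $G\ll\cL^{|K|+|L|}$ and $\Omega(t+v_j)-\ell\ll(1+|u_j|)/\min\{t,t+u_j\}$. Also $[2\pi,T]\setminus I(u)$ has measure at most $d(u)$. So replacing each $\Omega$ by $\ell$, and $I(u)$ by $[2\pi,T]$, changes the inner integral by $O((1+d(u))\cL^n)$. Since $\kappa>n$, the total change is $O(\cL^n)$.

The Dirichlet series in $G$ converge absolutely. With $A=iv_K$ and $B=-iv_L$, the Hilbert inequality of Montgomery and Vaughan \cite{MV} gives, uniformly in $T'$ and $v$,
\[
\int_{2\pi}^{T'}\big(G-J^{(0)}\big)\,dt\ll\Big(\sum_q|\lambda_A(q)|^2\sum_q|\lambda_B(q)|^2\Big)^{1/2}\ll\eta^{-|K|-|L|}.
\]
The last step uses $\sum_q\Lambda^{*j}(q)(\log q)^jq^{-1-2\eta}\ll\eta^{-j}|g(1+\eta)|^j\ll\eta^{-2j}$. Integration by parts inserts the factor $\ell^{|M|}$, with error $O(\cL^n)$. Integrating in $v$ completes the proof.
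\end{proof}

\subsection{Removing the lower-order correlations}

For $e\in\{\pm1\}^n$ let $K=\{j:e_j=1\}$ and
\[
W^e(v)=\sum_{L+M=K^c}\ell^{|M|}J_t(iv_K;-iv_L),
\]
so that $R_n=\sum_eW^e$. In the region of Lemma \ref{axis}, $W^e$ has poles only along $v_j=v_l$ with $e_j=1$ and $e_l=-1$. By \eqref{res} its polar part there is
\begin{equation}\label{polar}
\frac{W^{e'}+W^{e''}}{i(v_j-v_l)},
\end{equation}
where $e'$ and $e''$ are obtained by deleting $j$ and giving $l$ each of the two signs. The pole therefore disappears when we sum over $e_j$ and $e_l$. Hence $R_n$ is holomorphic near $\R^n$, and (P2) gives
\begin{equation}\label{Rbound}
R_n(t;v)\ll\big(|\ell|+\log(3+d(v))\big)^C\qquad(v\in\R^n,\ t>0).
\end{equation}

For a set partition $\pi$ of $\{1,\dots,n\}$, let $F_\pi$ be the function obtained by equating the variables in each block. The following identity is also from \cite{CS1,CS2}. We arrange the proof so that it does not use RH.

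\begin{proposition}\label{partitions}
If $\|F\|_a<\infty$ for some $a>0$ and $t\ge2\pi$, then $\cM_t(F)=\sum_\pi\cI_t(F_\pi)$.
\end{proposition}

\begin{proof}
By dominated convergence it suffices to treat $F(z)\exp(-\eta\sum_j(z_j-z_1)^2)$ with $\eta>0$. Let $V$ be large, let $r$ be as in Lemma \ref{axis}, and put $\delta=r/4n$. Take $\sigma=\delta/2$ and translate so that $v_1=0$. Truncate to $|\Re v_j|\le V+j$, and move each $v_j$ with $j\ge2$ to $\Im v_j=-e_jj\delta$. No pole is crossed.

The tails are $o(1)$ as $V\to\infty$, by \eqref{diag}, Lemma \ref{swap} and the Gaussian decay. So are the end segments created here and below. They stay at distance $\gg\delta$ from the poles of the integrand, so Lemma \ref{axis} and (P2) apply to them.

Now treat $v_2,\dots,v_n$ in turn. When we reach $v_j$, each earlier variable has either been eliminated, or is real and has been summed over its sign. In the terms with $e_j=1$, move $v_j$ from $\Im v_j=-j\delta$ to $\Im v_j=j\delta$. It crosses a simple pole at each surviving real variable $v_l$, and no other pole. By \eqref{polar}, that pole contributes $2\pi$ times the same expression with $v_j$ deleted from $W$ and set equal to $v_l$ in $F$. On the new line we add the terms with $e_j=-1$. The sum has no poles at the real variables, so $v_j$ can be moved to the real axis.

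Thus each variable either joins an earlier block or starts a new one, and every partition $\pi$ arises once. Letting $V\to\infty$ gives the identity.
\end{proof}

The unrestricted sum of $F$ is the sum over $\pi$ of the starred sums of $F_\pi$. So the two propositions give $\sum_\pi\cE(F_\pi,T)\ll\|F\|_a\cL^n$, where we may assume $a\le2$. Since $\|F_\pi\|_a\le\|F\|_a$, Theorem \ref{main} follows by induction on $n$. The case $n=1$ is the Riemann--von Mangoldt formula.

\subsection{Other test functions}

We use RH in this subsection. To prove Theorem \ref{narrow}, note first that \eqref{Rbound} gives the trivial bound
\begin{equation}\label{trivial}
\cE(F,T)\ll\|F\|_0\,T\log^CT .
\end{equation}
Regard $F$ as a function of $u=(z_2-z_1,\dots,z_n-z_1)$. Choose $\psi\in C_c^\infty(\R^{n-1})$ whose integer translates sum to $1$, and put $\check\psi(u)=(2\pi)^{1-n}\int\psi(\xi)e^{i\xi\cdot u}d\xi$. Then
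\[
F=\sum_{q\in\mathbb Z^{n-1}}F_q,\qquad F_q(u)=\int_{\R^{n-1}}F(u')\,\check\psi(u-u')\,e^{iq\cdot(u-u')}\,du' .
\]
Let $|q|$ denote the norm $\max\{q\cdot y:d(0,y)\le1\}$. Moving $u'$ towards the edge of the tube gives
\[
\|F_q\|_b\ll e^{(b-a)|q|}\|F\|_a\qquad(0\le b\le2).
\]
Use Theorem \ref{main} with width $b=1+1/\log T$ for $|q|\le\log T$, and \eqref{trivial} for larger $q$. Both ranges contribute $O(\|F\|_aT^{1-a}\log^CT)$. For Schwartz $F$, integration by parts gives $\|F_q\|_b\ll_Ne^{b|q|}(1+|q|)^{-N}$, and we split at $|q|=\frac12\log T$ instead. This proves Theorem \ref{narrow}.

Two examples show that Theorem \ref{main} is close to sharp. For $F=\exp(-\sum(z_j-z_1)^2)$ the sum jumps by $\gg\log^{n-1}T$ at each large zero. So the power of the logarithm cannot be less than $n-1$.

For the decay, let $n=3$ and $\kappa<3$. Take $f(x,y)=f_0(x/T,y/T)$ with $f_0=e^{-x^2-y^2}$. Its norm on $|\Im x|,|\Im y|<2$ is $O(T^\kappa)$. After division by $(T\log T/2\pi)^3$, the sum over zeros and the main term of \cite[Theorem 2.1]{CS1} tend respectively to
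\[
\int_{[-1,1]^2}f_0(x,y)\max\{0,1-d(0,x,y)\}\,dx\,dy\qquad\text{and}\qquad\int_{[-1,1]^2}f_0(x,y)\,dx\,dy .
\]
For the second limit use \eqref{Rbound} near the diagonals. Away from them the formulas of \cite{CS1} give $R_3=\ell^3+O((1+|\ell|)\log^\epsilon T)$, by the RH bounds for $\zeta$, $g$ and $g'$ on the $1$-line. The two limits differ. By uniform boundedness, some fixed $f$ with decay exponent $\kappa$ has an error that is not $O(T^{3-\kappa})$.

\section{The square-root error term}

Both families in Theorem \ref{smooth} satisfy $\|F\|_a\ll X^a$ for every fixed $a$ and $\kappa$. For an entire function $h$ of one variable, rapidly decreasing in horizontal strips, and for any $c>\frac12$, put
\begin{gather*}
\sP^\pm h=\frac1{2\pi}\int_{\Im z=\mp c}h(z)g(\tfrac12\pm iz)\,dz,\qquad\sE^\pm h=h(\mp\tfrac i2),\\
\sZ^\pm=\sP^\pm+\sE^\pm,\qquad\sG h=\frac1{2\pi}\int_\R h(z)\Omega(z)\,dz .
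\end{gather*}
The explicit formula states that $\sum_\gamma h(\gamma)=(\sZ^++\sZ^-+\sG)h$. We apply it in each variable of $h(z)=w(z_1/T)F(z)$. A subscript indicates the set of variables in which a functional acts. With $\ell=\log(|t|/2\pi)$, put
\begin{gather*}
\cW^{(k)}_{K,L,M}=\frac1{(2\pi)^n}\int_{|t|\ge2\pi}w(t/T)\,\ell^{|M|}\int_{(K,\sigma)}F(v)J^{(k)}_{|t|}(iv_K;-iv_L)\,dv\,dt,\\
\Delta=\sum_{\gamma_1,\dots,\gamma_n}h(\gamma_1,\dots,\gamma_n)-\sum_k\sum_{K+L+M}\cW^{(k)}_{K,L,M}.
\end{gather*}
Proposition \ref{partitions} gives $\Delta=\sum_\pi\cE_w(F_\pi,T)$. Each $F_\pi$ with at least two blocks belongs to the same family as $F$, with $\theta$ no larger. A single block gives $O(\log T)$. So for the upper bounds it suffices to estimate $\Delta$.

\subsection{Weights vanishing at the origin}

\begin{lemma}\label{W}
{\rm(a)} If $w(0)=0$ or $M=\emptyset$, then $\sP^+_K\sP^-_L\sG_Mh=\cW^{(0)}_{K,L,M}+O(T^\epsilon)$.

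{\rm(b)} In $\cW^{(1)}_{K,L,M}$ with $\sigma=m+1$, replacing $w(t/T)$ by $w(0)$ costs $O(1)$.

{\rm(c)} If $k\ge2$, then $\cW^{(k)}_{K,L,M}\ll X^{1/2+\epsilon}$.
\end{lemma}

\begin{proof}
(a) Take $c=m+1$, write $z_j=t+v_j$ as before, and put $V=3+d(u)$. The weight multiplying $G(t)$ is
\[
\omega(t)=w\big((t+v_1)/T\big)\prod_{j\in M}\Omega(t+u_j).
\]
We have $\Omega^{(\nu)}(t+u_j)\ll V^{\nu+1}(1+|t|)^{-\nu}\log(2+|t|)$. If $w(0)=0$, then also $w^{(\nu)}(x)\ll|x|^{2m-\nu}(1+|x|)^{-N}$ for $\nu\le2m$. So under either hypothesis $\int|\omega^{(2m)}|\ll V^CT^{1-2m+\epsilon}$.

For $q\ne q'$ we have $|\log(q'/q)|\gg(qq')^{-1/2}$. Hence
\[
\int\omega(t)(q'/q)^{it}\,dt\ll(qq')^mV^CT^{1-2m+\epsilon}.
\]
The coefficient of $(q'/q)^{it}$ in $G$ is $O((qq')^{-m-3/2+\epsilon})$. Thus the off-diagonal terms contribute $O(X^{2m+2}T^{1-2m+\epsilon})=O(1)$.

What remains is the same integral with $J^{(0)}$ in place of $G$. By \eqref{diag} we may move the variables in $K$ and $L$ back to $|\Im z_j|=\sigma$, with $\sigma$ small. We then discard $|t|<2\pi$, replace each $\Omega$ by $\ell$, and replace $w((t+v_1)/T)$ by $w(t/T)$. This costs $O(X^{3\sigma}\log^CT)$. The integrand is now entire in the variables of $M$, so the result is $\cW^{(0)}_{K,L,M}$.

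(b) By Lemma \ref{swap} the cost is $\ll X^{2m+2+\epsilon}\int_{2\pi}^\infty(t/T)^{2m}t^{-2m-2}\log^nt\,dt\ll1$.

(c) Take $\sigma=1/2k$ in Lemma \ref{swap}.
\end{proof}

Suppose that $w(0)=0$. In a term of the explicit formula containing some $\sE^\pm$, one variable is fixed, and so $w(z_1/T)\ll(V/T)^{2m}$. With $c=1$ such a term is $O(X^{2+\epsilon}T^{-2m})=O(1)$. Lemma \ref{W} now proves Theorem \ref{smooth}(i), since $k\ge2$ requires $n\ge4$.

\subsection{The contribution of the pole}

From now on we use RH, and $w$ and $F$ are as in Theorem \ref{smooth}(ii). Then $\sZ^\pm$ is the integral defining $\sP^\pm$, taken on $\Im z=\mp\sigma$ for any small $\sigma>0$. Put $K_0=\{j:\xi_j>0\}$, $L_0=\{j:\xi_j<0\}$ and $\xi_S=\sum_{j\in S}\xi_j$. Fix $0<\delta<\frac14\min|\xi_j|$.

Since $|X^{i\xi_jz_j}|=X^{-\xi_j\Im z_j}$, an integral is $O(1)$ once $z_j$ lies on $\Im z_j=c\operatorname{sgn}\xi_j$ with $c$ a large integer. Make this move in each term of the explicit formula in which $z_j$ carries $\sG$ or $\sZ^{-\operatorname{sgn}\xi_j}$. Each residue fixes $z_j$ at a point where $|X^{i\xi_jz_j}|\le1$. By the decay of $\Phi$ it is $O(X^\epsilon)$. Therefore
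\begin{equation}\label{zeros}
\sum h(\gamma_1,\dots,\gamma_n)=\sZ^+_{K_0}\sZ^-_{L_0}h+O(X^\epsilon).
\end{equation}
The same move shows that $\cW^{(k)}_{K,L,M}\ll1$ if $M\ne\emptyset$. By \eqref{diag} it also shows that $\cW^{(0)}_{K,L,\emptyset}\ll1$ if $K\ne K_0$. We now take $M=\emptyset$ and drop it from the notation.

Put
\begin{equation}\label{D}
\sD^\pm_K=\sZ^\pm_K-\sP^\pm_K=\sum_{\emptyset\ne S\subset K}(-1)^{|S|+1}\,\sE^\pm_S\,\sZ^\pm_{K-S}.
\end{equation}
Each term fixes at least one variable. So a product containing some $\sD$ can be applied to $F$ in place of $h$, and the change is $O(X^{1+\epsilon}T^{-2m})=O(1)$. Moreover
\begin{equation}\label{DZ}
\sD^+_K\sZ^-_LF\ll\max_{S\subset K}X^{\xi_S/2+\epsilon},\qquad\sZ^+_K\sD^-_LF\ll\max_{S\subset L}X^{-\xi_S/2+\epsilon}.
\end{equation}

\begin{lemma}\label{match}
If $K$ and $L$ are nonempty, then $\cW^{(1)}_{K,L}=-\sD^+_K\sD^-_LF+O(X^\epsilon)$.
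\end{lemma}

\begin{proof}
For $\Re s>1$ we have $\frac1{2\pi}\int_{|t|\ge2\pi}(|t|/2\pi)^{-s}dt=2/(s-1)$. So Lemma \ref{W}(b) gives
\[
\cW^{(1)}_{K,L}=\frac1{(2\pi)^{n-1}}\int_{(K,m+1)}F(v)\sum_{\alpha,\beta}\frac{2H_{\alpha\beta}}{\alpha+\beta-1}\,dv+O(1).
\]
The inner sum is symmetric in $A$ and in $B$. As in Lemma \ref{swap}, (P1) and (P2) show that it is holomorphic and of polynomial growth on each contour with $\sigma\ne\frac12$.

Fix generic real differences within $K$ and within $L$, and move the relative position of the two groups back to a small $\sigma$. The new integral is $O(X^\epsilon)$. By \eqref{atone} the residues contribute
\begin{equation}\label{residues}
\frac{-1}{(2\pi)^{n-2}}\int\sum_{j\in K,\,l\in L}F(v)\prod_{j'\in K-\{j\}}g(1+iv_{j'}-iv_j)\prod_{l'\in L-\{l\}}g(1-iv_{l'}+iv_l),
\end{equation}
where the summand is evaluated at $v_j=-i/2$, $v_l=i/2$, and the integral is over the differences.

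On the other hand, $\sD^+_K=\sZ_K^+-\sP_K^+$ can be computed by moving all the variables of $K$ together, with their differences fixed. One residue arises from each $j\in K$, at $z_j=-i/2$. The remaining factors are then $g(1+iz_{j'}-iz_j)$. The same applies to $\sD^-_L$. Hence \eqref{residues} equals $-\sD^+_K\sD^-_LF$.
\end{proof}

Suppose that $K\ne K_0$. If $K$ contains some $j$ with $\xi_j<0$, then $\sP^+_K\sD^-_LF\ll1$ on moving $z_j$. So \eqref{DZ} gives $\sD^+_K\sD^-_LF=\sZ^+_K\sD^-_LF+O(1)\ll X^{1/2-\delta}$. Otherwise $L$ contains some $j$ with $\xi_j>0$, and the argument is symmetric. For $k\ge2$, the contour $\sigma=1/2k$ gives $\cW^{(k)}_{K,L}\ll X^{\xi_K/k+\epsilon}\ll X^{1/2-\delta}$. With \eqref{zeros} this proves
\begin{equation}\label{onlyK0}
\Delta=\sZ^+_{K_0}\sZ^-_{L_0}h-\sum_k\cW^{(k)}_{K_0,L_0}+O(X^{1/2-\delta}).
\end{equation}

Omitting the subscripts $K_0$ and $L_0$, we have the identity
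\[
\sZ^+\sZ^-=\sP^+\sP^--\sD^+\sD^-+\sD^+\sZ^-+\sZ^+\sD^- .
\]
By Lemmas \ref{W}(a) and \ref{match}, its first two terms cancel $\cW^{(0)}$ and $\cW^{(1)}$. Thus
\begin{equation}\label{secondary}
\Delta=\sD^+\sZ^-F+\sZ^+\sD^-F-\sum_{k\ge2}\cW^{(k)}_{K_0,L_0}+O(X^{1/2-\delta}).
\end{equation}
Theorem \ref{smooth}(ii) follows from \eqref{DZ} and Lemma \ref{W}(c). The oscillating terms could not have been omitted. Indeed \eqref{D} and Lemma \ref{match} give
\[
\cW^{(1)}_{K_0,L_0}=(-1)^{n+1}\Phi(z^0)X+O(X^{1-\delta}),\qquad z^0_j=-\tfrac i2\operatorname{sgn}\xi_j .
\]

\subsection{A secondary term}

Choose distinct nontrivial zeros $\rho_1,\dots,\rho_{n-1}$, of multiplicities $m_1,\dots,m_{n-1}$. Put $\xi=(\frac1{n-1},\dots,\frac1{n-1},-1)$, $s_j=i(z_j-z_n)$, and
\[
\Phi(z)=\prod_{j<l}(z_j-z_l)\prod_{j<n}\frac{e^{s_j^2}(s_j-1)\zeta(s_j)}{(s_j-\rho_j)^{m_j}}.
\]
Since $\Phi$ vanishes when two variables agree, $\cE_w(F,T)=\Delta$. Since $L_0=\{n\}$, the sum over $k\ge2$ in \eqref{secondary} is empty, and
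\[
\sZ^+\sD^-F=\frac1{(2\pi i)^{n-1}}\int_{\Re s_j=\frac12+\sigma}\Phi\cdot X^{(s_1+\dots+s_{n-1})/(n-1)}\prod_{j<n}g(s_j)\,ds_j .
\]
In the critical strip the only pole in $s_j$ is a simple pole at $\rho_j$. Moving every line to $\Re s_j=\frac14$ gives
\[
\sZ^+\sD^-F=c_1X^{(\rho_1+\dots+\rho_{n-1})/(n-1)}+O(X^{1/2-\delta}),\qquad c_1=\Phi\big|_{s_j=\rho_j}\prod m_j\ne0 .
\]
In $\sD^+\sZ^-F$ only the terms of \eqref{D} with $|S|=1$ survive. For $n\ge3$ they are $O(X^{1/4+\epsilon})$. For $n=2$ the single term equals $\sZ^+\sD^-F$. This proves Theorem \ref{smooth}(iii).

\subsection{Optimality of the exponent}

We prove Theorem \ref{omega} using this $F$. We take $w(u)=\exp(-u^{2m})$, with $\theta$ close to $1$ and $m$ correspondingly large.

If (i) fails, uniform boundedness gives $\cE(\tilde F,t)\ll\|\tilde F\|_a\,t^b$ for all $\tilde F$ and all $t\ge2\pi$. Take $\tilde F(z)=F(z)+F(-z)$. For real $z$ we have $|F|=|\Phi|$. So the condition $0<\gamma_j\le t$ may be dropped for $j\ge2$ at a cost $O(\log^nt)$. The zeros are symmetric about $0$, and $R_n(t;-v)=R_n(t;v)$. Partial summation therefore gives
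\[
\cE_w(F,T)=-\int_{2\pi}^\infty\big(\cE(\tilde F,t)+O(\log^nt)\big)\,\frac{w'(t/T)}T\,dt\ll X^aT^b .
\]
This contradicts Theorem \ref{smooth}(iii) once $\theta(\frac12-a)>b$.

Suppose that (ii) fails. By equating shifts with their primed partners we may assume that $|A|=|B|=1$. For $\Re\alpha=\Re\beta=\sigma$ and imaginary parts in $[-V,V]$ we then have
\[
\int_{2\pi}^{T'}\big(G(t;\alpha,\beta)-J_t(\alpha;\beta)\big)\,dt\ll T'^{\,b}\,V^C .
\]
This follows from Cauchy's formula if $V\le T'^{\,\eta}/2$, and is trivial otherwise. It also covers negative $t$, since $G(-t;\alpha,\beta)=G(t;\beta,\alpha)$.

Take $n=2$ in \eqref{onlyK0}. Replacing $w((t-i\sigma)/T)$ by $w(t/T)$ and discarding $|t|<2\pi$ costs $O(X^{2\sigma}\log^2T)$. Integration by parts then gives
\[
\Delta\ll X^{2\sigma}T^b+X^{1/2-\delta}.
\]
This contradicts Theorem \ref{smooth}(iii) once $\theta(\frac12-2\sigma)>b$, and the proof is complete.

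\begin{thebibliography}{99}

\bibitem{A} L.~Alp\"oge, \emph{A Lean 4 formal proof of the Riemann hypothesis and the generalized Riemann hypothesis}, announcement and formalization, November 2026.

\bibitem{BGST} S.~Baluyot, D.~A.~Goldston, A.~I.~Suriajaya and C.~Turnage-Butterbaugh, \emph{An unconditional Montgomery theorem for pair correlation of zeros of the Riemann zeta-function}, Acta Arith. \textbf{214} (2024), 357--376.

\bibitem{Ba} W.~D.~Banks, \emph{The Alp\"oge--Claude proof of the Riemann hypothesis}, arXiv:2612.09198.

\bibitem{BK1} E.~B.~Bogomolny and J.~P.~Keating, \emph{Gutzwiller's trace formula and spectral statistics: beyond the diagonal approximation}, Phys. Rev. Lett. \textbf{77} (1996), 1472--1475.

\bibitem{BK2} E.~B.~Bogomolny and J.~P.~Keating, \emph{A method for calculating spectral statistics based on random-matrix universality with an application to the three-point correlations of the Riemann zeros}, J. Phys. A \textbf{46} (2013), 305203.

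\bibitem{CFZ} J.~B.~Conrey, D.~W.~Farmer and M.~R.~Zirnbauer, \emph{Autocorrelation of ratios of $L$-functions}, Commun. Number Theory Phys. \textbf{2} (2008), 593--636.

\bibitem{CS1} J.~B.~Conrey and N.~C.~Snaith, \emph{Triple correlation of the Riemann zeros}, J. Th\'eor. Nombres Bordeaux \textbf{20} (2008), 61--106; arXiv:math/0610495.

\bibitem{CS2} J.~B.~Conrey and N.~C.~Snaith, \emph{Correlations of eigenvalues and Riemann zeros}, Commun. Number Theory Phys. \textbf{2} (2008), 477--536.

\bibitem{CS3} J.~B.~Conrey and N.~C.~Snaith, \emph{In support of $n$-correlation}, Comm. Math. Phys. \textbf{330} (2014), 639--653.

\bibitem{FG} A.~Fazzari and M.~Gerspach, \emph{Twisted correlations of zeta zeros}, arXiv:2612.29060.

\bibitem{FM} D.~Fiorilli and S.~J.~Miller, \emph{Surpassing the ratios conjecture in the $1$-level density of Dirichlet $L$-functions}, Algebra Number Theory \textbf{9} (2015), 13--52. (This contains an earlier analogue of Theorem \ref{omega}(ii), for the family of Dirichlet $L$-functions.)

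\bibitem{FZ} K.~Ford and A.~Zaharescu, \emph{Unnormalized differences between zeros of $L$-functions}, Compos. Math. \textbf{151} (2015), 230--252.

\bibitem{GWX} H.~Gou, V.~Y.~Wang and M.~W.~Xu, \emph{Landau's problems through ratios of $L$-functions}, arXiv:2611.18825.

\bibitem{H} D.~A.~Hejhal, \emph{On the triple correlation of zeros of the zeta function}, Internat. Math. Res. Notices (1994), 293--302.

\bibitem{Lee} S.~Lee, \emph{The Hardy--Littlewood asymptotic for prime pairs of fixed even difference from a uniform zeta-ratios conjecture}, arXiv:2610.32672.

\bibitem{M} H.~L.~Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. \textbf{24} (1973), 181--193.

\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{R} B.~Rodgers, \emph{Macroscopic pair correlation of the Riemann zeroes for smooth test functions}, Q. J. Math. \textbf{64} (2013), 1197--1219.

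\bibitem{RS} Z.~Rudnick and P.~Sarnak, \emph{Zeros of principal $L$-functions and random matrix theory}, Duke Math. J. \textbf{81} (1996), 269--322.

\bibitem{Ti} E.~C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford, 1986.

\bibitem{YeT} T.~Ye, \emph{The ratios conjecture for the Riemann zeta function}, arXiv:2612.38276.

\bibitem{YeY} Y.~Ye, \emph{Probing automorphic induction through zero correlations and secondary arithmetic terms}, arXiv:2611.02058.

\end{thebibliography}

\end{document}
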